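\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\demph}[1]{{\sl #1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Spaces of plane amoebas]{Spaces of plane amoebas with a given\\ complement component}
\author{Claude}
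\date{Autonomous unpublished manuscript}

\begin{abstract}
 Rullg{\aa}rd asked if the polynomials with a fixed support whose amoeba has a complement component of a given
 order form a connected set.
 When the support is the set of lattice points of any centrally symmetric polygon, we show that this set is
 connected, and in fact has the homotopy type of a circle.
 For a rectangle, its general member is the determinant of a strictly contractive pencil of the smallest possible
 size, which proves the generic case of a conjecture of Jackson and Woerdeman.
 The main step also shows that a planar least squares inverse with no zero on the torus has none in the bidisk.
\end{abstract}

\maketitle

The amoeba of a Laurent polynomial is the image of its zero set under the coordinatewise map $z\mapsto\log|z|$.
The components of its complement are convex~\cite[Ch.~6]{GKZ}, and they are labeled by distinct lattice points of
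the Newton polytope, their orders~\cite{FPT}.

Much subsequent work concerns the complement of one amoeba or one tropical variety.
Henriques~\cite{He} and Nisse and Sottile~\cite{NS} studied the extension of this convexity to higher codimension,
and Adiprasito and Babaee~\cite{AB} showed that the extension fails for arbitrary tropical cycles.
Less is known about how the complement changes with the variety, even for plane curves.

Fix a finite set $\calA$ of exponents and a lattice point $\nu$, and let $U_\nu(\calA)$ be the set of polynomials
supported in $\calA$ whose amoeba has a complement component of order $\nu$.
Rullg{\aa}rd~\cite{Ru} showed that this set is open and semialgebraic, and asked whether it is connected.
This is called Rullg{\aa}rd's connectivity conjecture in~\cite{FdW}.
It is easy when $\nu$ is a vertex of the convex hull of $\calA$.
Theobald and de Wolff proved it for a simplex together with its barycenter~\cite{TdW13} and for trinomials in one
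variable~\cite{TdW16}.

We answer the question for every order $\nu$ when $\calA$ is the set of lattice points of a centrally symmetric
polygon. This includes curves of any bidegree in $\PP^1\times\PP^1$.
We also find the homotopy type: the inclusion into $U_\nu(\calA)$ of the nonzero multiples of the monomial with
exponent $\nu$ is a homotopy equivalence.
Central symmetry is needed for our method, and we prove nothing for other polygons or in more variables.

The proof removes the vertices of the polygon one at a time.
The obstruction to a removal is a measure on the compact torus for which the given polynomial is an extremal
orthogonal polynomial, known in filter design as a planar least squares inverse.
Shanks, Treitel, and Justice~\cite{STJ} conjectured that these have no zeros in the bidisk.
Genin and Kamp~\cite{GK} disproved this, and even a weak form is false~\cite{BKS}.
We show that, for polynomials of given bidegree, it can fail only when there is a zero on the torus itself.

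The same geometry describes the members of $U_\nu(\calA)$ for a rectangle.
A polynomial of bidegree $(m,n)$ with no zeros in the bidisk is a constant times $\det(I-K\diag(zI_m,wI_n))$ for a
contraction $K$~\cite{Ku,GKVW}.
This is the case of order $(0,0)$.
Geronimo, Iliev, and Knese~\cite{GIK} extended the underlying sum of squares formula to orders $(a,0)$.
Jackson and Woerdeman~\cite{JW} conjectured a determinantal representation for all orders and gave evidence when
$n=1$; see also~\cite{GHW}.
We prove their conjecture for each polynomial whose curve is transverse to its reflection in the torus.

Our main device is to pass curves through one point of each conjugate pair in which a curve meets its reflection.
This idea goes back to Hilbert's work on positive ternary forms~\cite{Hi}, and it is related to Dixon's
construction of determinantal representations~\cite{Di}.

Section~\ref{S:one} collects the tools we need.
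Section~\ref{S:two} constructs the determinantal representations, and Section~\ref{S:three}, which does not depend
on it, determines the homotopy type of $U_\nu(\calA)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{S:one}

We recall the order map, the reflection of a curve in the compact torus, and the Schur--Cohn form.

\subsection{Orders}
Write $p=(z,w)$ for a point of $(\C^\times)^2$ and $p^\beta:=z^iw^j$ for $\beta=(i,j)\in\Z^2$.
For $\calA\subset\R^2$ bounded, let $V(\calA)$ be the space of Laurent polynomials $f=\sum f_\beta p^\beta$ with
exponents in $\calA\cap\Z^2$.
Let $\T$ be the torus $|z|=|w|=1$.
Call $f$ \demph{zero-free} if it has no zero on $\T$.
Its \demph{order} $\ord f\in\Z^2$ is then the pair of its winding numbers in $z$ and in $w$.

For $x\in\R^2$, set $f^x(z,w):=f(e^{x_1}z,e^{x_2}w)$.
Then $x$ lies outside the amoeba of $f$ exactly when $f^x$ is zero-free.
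Let $E_\nu(f)$ be the set of such $x$ with $\ord f^x=\nu$.

\begin{proposition}[\cite{FPT,GKZ}]\label{P:FPT}
 Each set $E_\nu(f)$ is convex, and it is empty unless $\nu$ lies in the Newton polygon of $f$.
 The nonempty ones are the components of the complement of the amoeba.
\end{proposition}

For $\calA\subset\Z^2$ finite, we have the open sets
\[
  U_\nu(\calA):=\{f\in V(\calA)\mid E_\nu(f)\neq\emptyset\}\,,\qquad
  U^0_\nu(\calA):=\{f\in V(\calA)\mid 0\in E_\nu(f)\}\,.
\]
Convexity reduces the first to the second.

\begin{lemma}\label{L:center}
 The inclusion $U^0_\nu(\calA)\subset U_\nu(\calA)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
 The condition $x\in E_\nu(f)$ is open in $f$ and convex in $x$.
 A partition of unity therefore gives a continuous map $s$ on $U_\nu(\calA)$ with $s(f)\in E_\nu(f)$.
 The homotopy $f^{ts(f)}$ for $0\leq t\leq1$ moves $U_\nu(\calA)$ into $U^0_\nu(\calA)$, and it preserves
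 $U^0_\nu(\calA)$ by convexity.
\end{proof}

The next lemma compares different supports.
A \demph{measure} will always be a nonzero finite positive Borel measure on $\T$.

\begin{lemma}\label{L:descent}
 Let $\calB\subset\calA$.
 Suppose that there is no $f\in U^0_\nu(\calA)$ and measure $\rho$ such that $\int g\bar f\,d\rho=0$ for all
 $g\in V(\calB)$.
 Then the inclusion $U^0_\nu(\calB)\subset U^0_\nu(\calA)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
 Let $f\in U^0_\nu(\calA)$.
 If no function $\re(g\bar f)$ with $g\in V(\calB)$ were strictly positive on $\T$, then by the Hahn--Banach
 theorem some measure would annihilate them all.
 Since $V(\calB)$ is a complex vector space, this contradicts the hypothesis.

 The condition $\re(g\bar f)>0$ is open in $f$ and convex in $g$, so we may choose $g=g(f)$ continuously.
 Then $(1-t)f+tg(f)$ is zero-free for $0\leq t\leq 1$.
 This homotopy moves $U^0_\nu(\calA)$ into $U^0_\nu(\calB)$ and preserves $U^0_\nu(\calB)$.
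\end{proof}

\subsection{Reflection}
Let $\Delta$ be a centrally symmetric lattice polygon, so that $\Delta=\sigma-\Delta$ for some $\sigma\in\Z^2$.
The \demph{reflection} of a Laurent polynomial $g$ is
\[
   g^*(z,w)\ :=\ p^\sigma\,\ol{g(1/\bar z,1/\bar w)}\,.
\]
Thus $g^*_\beta=\ol{g_{\sigma-\beta}}$, and $g^*=p^\sigma\bar g$ on $\T$.
Reflection preserves $V(\Delta)$.

Suppose that $\Delta$ has area $|\Delta|>0$.
Let $X$ be its toric surface and $L$ the ample line bundle with $H^0(L)=V(\Delta)$.
Then $X$ is Cohen--Macaulay, $H^1(\calO_X)=0$, $H^0(L^{\otimes2})=V(2\Delta)$, and $L\cdot L=2|\Delta|$;
see~\cite{CLS}.
The involution $\iota(z,w):=(1/\bar z,1/\bar w)$ extends to $X$.
It exchanges the torus orbits of opposite faces of $\Delta$, so its fixed locus is $\T$.

\begin{lemma}\label{L:Noether}
 Let $f\in V(\Delta)$ be zero-free, and suppose that the subscheme $Y\subset X$ defined by $f=f^*=0$ is finite.
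 Then $Y$ has length $2|\Delta|$, and $\iota$ acts on it without fixed points.
 Every $S\in V(2\Delta)$ vanishing on $Y$ has the form $Rf^*+R'f$ with $R,R'\in V(\Delta)$.
\end{lemma}

\begin{proof}
 Only the last statement needs proof.
 It follows from $H^1(\calO_X)=0$ and the Koszul sequence
 $0\to\calO_X\to L\oplus L\to\mathcal{I}_Y\otimes L^{\otimes2}\to0$.
\end{proof}

\subsection{The Schur--Cohn form}\label{SS:SC}
Suppose that the first coordinate maps $\Delta$ onto $[0,m]$, where $m\geq1$.
Regard a zero-free $f\in V(\Delta)$ as a polynomial $f_0+f_1z+\dotsb+f_mz^m$ over $F:=\C(w)$, and assume that $f$
and $f^*$ are coprime as binary forms of degree $m$ over $F$.

Let $S\in F[z]$ involve only $z,\dotsc,z^{2m-1}$.
By coprimality, $S=Rf^*+R'f$ with $R,R'\in F[z]$ of degree at most $m$, and $(R,R')$ is unique up to adding a
multiple of $(f,-f^*)$.
Comparing the extreme coefficients gives $r,r'\in F$ with
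\begin{equation}\label{Eq:r}
  (R_0,R'_0)\ =\ r\,(f_0,-f^*_0)\qquad\mbox{and}\qquad (R_m,R'_m)\ =\ r'\,(f_m,-f^*_m)\,.
\end{equation}
Thus $\tau(S):=r-r'$ is well defined and $F$-linear.
For $g,h\in F[z]$ of degree less than $m$, set
\[
   J(g,h)\ :=\ \tau(gh^*)\ \in\ F\,.
\]

For all but finitely many $w$ on the unit circle these constructions specialize to polynomials in $z$ over $\C$.
For such a $w$, we have the \demph{Schur--Cohn kernel}
\[
   k_\zeta(z)\ :=\ \frac{f(z)\ol{f(\zeta)}-f^*(z)\ol{f^*(\zeta)}}{1-z\bar\zeta}\,.
\]
This is a polynomial in $z$ and $\bar\zeta$ with a Hermitian $m\times m$ matrix of coefficients.
If $\ord f=(a,b)$, then $f(\cdot,w)$ has $a$ zeros in the unit disk.
The theorem of Schur and Cohn~\cite{KN} states that this matrix then has $a$ negative and $m-a$ positive
eigenvalues.

\begin{lemma}\label{L:SC}
 For general $w$ on the unit circle, $J(g,k_\zeta)=g(\zeta)$.
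 Consequently $J$ specializes to a nondegenerate Hermitian form with exactly $a$ negative squares.
\end{lemma}

\begin{proof}
 We have $k_\zeta^*=z\bigl(f(\zeta)f^*-f^*(\zeta)f\bigr)/(z-\zeta)$.
 Hence $(g-g(\zeta))k_\zeta^*$ has an expression $Rf^*+R'f$ in which $R$ and $R'$ involve only
 $z,\dotsc,z^{m-1}$, and so $\tau$ vanishes on it.
 Also
 \[
   k_\zeta^*\ =\ -z\,\frac{f-f(\zeta)}{z-\zeta}\;f^*\ +\ z\,\frac{f^*-f^*(\zeta)}{z-\zeta}\;f\,,
 \]
 for which $r=0$ and $r'=-1$.
 This proves the formula, which says that the matrix of $J$ is the inverse transpose of the Schur--Cohn matrix.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Determinantal representations}\label{S:two}

In this section $\Delta=[0,m]\times[0,n]$ with $m,n\geq1$, so that $X=\PP^1\times\PP^1$.
Call $f\in V(\Delta)$ \demph{transverse} if the scheme $Y$ of common zeros of $f$ and $f^*$ consists of $2mn$
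distinct points of $(\C^\times)^2$.
The pairs $(f,f^*)$ are Zariski dense in $V(\Delta)\times V(\Delta)$, so every $f$ outside a proper real algebraic
subset is transverse.
For a lattice point $(a,b)\in\Delta$, set
\[
   Z\ :=\ \diag\bigl(zI_{m-a}\,,\ z^{-1}I_a\,,\ wI_{n-b}\,,\ w^{-1}I_b\bigr)\,.
\]

In the next two lemmas, $f$ is transverse and zero-free of order $(a,b)$.
Let $V'$ be the space of polynomials of bidegree at most $(m{-}1,n{-}1)$.

\begin{lemma}\label{L:Rado}
 There is a set $D$ with $Y=D\sqcup\iota D$ such that the restriction $V'\to\C^D$ is an isomorphism.
\end{lemma}

\begin{proof}
 The restriction $V'\to\C^Y$ is injective by the Koszul sequence, as $H^0(\calO(-1,-1))$ and
 $H^1(\calO(-m{-}1,-n{-}1))$ vanish.
 Give $\C^Y$ the nondegenerate bilinear form $\sum_{y\in Y}g(y)h(y)/\mathrm{Jac}(y)$, where $\mathrm{Jac}$ is the
 Jacobian of $(f,f^*)$.
 By the global residue theorem~\cite[Ch.~5]{GH}, $V'$ is isotropic.
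 It has dimension $mn$, so it equals its orthogonal complement.

 For $Y'\subset Y$, the linear relations on $V'$ among the evaluations at points of $Y'$ thus correspond to
 $V'\cap\C^{Y'}$.
 This is isotropic in $\C^{Y'}$, so its dimension is at most $|Y'|/2$.
 Hence any $k$ of the pairs $\{y,\iota y\}$ impose at least $k$ conditions on $V'$.
 By Rado's theorem on independent transversals~\cite{Ra}, we may choose one point from each pair so that all the
 chosen points impose independent conditions.
\end{proof}

Let $W_1$ and $W_2$ be the spaces of polynomials vanishing on $D$ of bidegree at most $(m{-}1,n)$ and
$(m,n{-}1)$, respectively.
By Lemma~\ref{L:Rado} they have dimensions $m$ and $n$, and $W_1\cap W_2=0$.

\begin{lemma}\label{L:CD}
 There are bases $g_1,\dotsc,g_m$ of $W_1$ and $h_1,\dotsc,h_n$ of $W_2$ with the following property.
 Let $G$ be the vector obtained from $(g_1,\dotsc,g_m,h_1,\dotsc,h_n)$ by multiplying the last $a$ of the $g_k$
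 by $z$ and the last $b$ of the $h_l$ by $w$.
 Then for all $p,q\in(\C^\times)^2$,
 \begin{equation}\label{Eq:CD}
   f(p)\ol{f(q)}+\bigl\langle (ZG)(p),(ZG)(q)\bigr\rangle\ =\
   f^*(p)\ol{f^*(q)}+\bigl\langle G(p),G(q)\bigr\rangle\,.
 \end{equation}
\end{lemma}

\begin{proof}
 An element of $W_1$ is determined by its coefficient of $w^n$.
 A basis of $W_1$ is therefore a basis over $F$ for the polynomials of degree less than $m$ in $z$.
 If $g,h\in W_1$, then $gh^*$ vanishes on $Y$, and so $gh^*=Rf^*+R'f$ with $R,R'\in V(\Delta)$.
 Since $Y$ misses the boundary of $X$, each of $(f_0,f_0^*)$ and $(f_m,f_m^*)$ is a pair of coprime binary forms
 of degree $n$.
 Thus $r$ and $r'$ in~\eqref{Eq:r} are constant, and $J$ takes values in $\C$ on $W_1$.

 By Lemma~\ref{L:SC}, there is a basis $g_k$ of $W_1$ in which $J$ is diagonal with entries $\epsilon_k=\pm1$,
 exactly the last $a$ being negative, and $k_\zeta(z)=\sum\epsilon_kg_k(z)\ol{g_k(\zeta)}$ when $|w|=1$.
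 Write $q=(\zeta,\omega)$. The polynomial
 \[
   f(p)\ol{f(q)}-f^*(p)\ol{f^*(q)}-(1-z\bar\zeta)\sum_k\epsilon_k\,g_k(p)\ol{g_k(q)}
 \]
 in $p$ and $\bar q$ vanishes when $w=\omega$ lies on the unit circle, so it equals $(1-w\bar\omega)H(p,q)$.
 The polynomial $H$ is Hermitian, has bidegree at most $(m,n{-}1)$ in $p$, and vanishes for $p\in D$.
 Hence $H=\sum\eta_l\,h_l(p)\ol{h_l(q)}$ for a basis $h_l$ of $W_2$, with $\eta_l\in\{0,\pm1\}$.

 When $z=\zeta$ is a general point of the unit circle, $H$ is the Schur--Cohn kernel in $w$.
 So $n-b$ of the $\eta_l$ equal $1$, and the others, which we put last, equal $-1$.
 Now~\eqref{Eq:CD} follows, since $-(1-z\bar\zeta)=(1-z^{-1}\bar\zeta^{-1})z\bar\zeta$, and likewise for $w$.
\end{proof}

The first step of the following proof is the usual passage from such an identity to a unitary matrix, as
in~\cite{Ku,GKVW}.

\begin{theorem}\label{T:det}
 Let $f\in V(\Delta)$ be transverse.
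 Then $f$ is zero-free of order $(a,b)$ if and only if
 \begin{equation}\label{Eq:det}
    f\ =\ c\,z^aw^b\det(I-KZ)
 \end{equation}
 for some $c\in\C^\times$ and some matrix $K$ of size $m+n$ with $\|K\|<1$.
\end{theorem}

\begin{proof}
 If $\|K\|<1$, then $\det(I-tKZ)$ is zero-free for $0\leq t\leq1$, which gives one implication.

 Conversely, let $f$ be zero-free of order $(a,b)$.
 By~\eqref{Eq:CD}, there is a unitary matrix $U$ of size $1+m+n$ with $U(f,ZG)=(f^*,G)$ identically.
 The entries of $(f,ZG)$ and of $(f^*,G)$ have the same span, which thus contains $W_1\oplus W_2$, $f$, and $f^*$.
 One of $f$ and $f^*$ involves $z^mw^n$, so this span has dimension $1+m+n$ and $U$ is unique.
 Let $K$ be the contraction obtained by deleting the first row and column of $U$.

 The curve $f=0$ is reduced and has no component in the boundary of $X$, because each of its components
 meets $Y$.
 On this curve $G=KZG$.
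 The vector $G$ does not vanish on any component, since $f^*$ would then vanish there too, by~\eqref{Eq:CD}.
 So $f$ divides $z^aw^b\det(I-KZ)\in V(\Delta)$, and the quotient is a constant.

 To see that the constant is nonzero, suppose that $\psi=KZ(p_0)\psi$ with $\psi\neq0$ and
 $p_0=(z_0,w_0)\in\T$.
 Comparing norms gives $U(0,Z(p_0)\psi)=(0,\psi)$.
 Hence $\langle ZG,Z(p_0)\psi\rangle=\langle G,\psi\rangle$ identically.
 This is a relation $(z-z_0)g+(w-w_0)h=0$ with $g\in W_1$ and $h\in W_2$ not both zero.
 Then $g/(w-w_0)=-h/(z-z_0)$ is a nonzero element of $V'$.
 It vanishes on $D$, as $p_0\notin D$, which contradicts Lemma~\ref{L:Rado}.

 We have obtained~\eqref{Eq:det} with $\|K\|\leq1$.
 For $f'$ in a small closed ball about $f$, the set $D$ and the bases of Lemma~\ref{L:CD} may be chosen
 continuously in $f'$.
 Then $K(f')$ and $c(f')$ are continuous, by the uniqueness of $U$.
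 As $t\to1$, the maps
 \[
    f'\ \longmapsto\ c(f')\,z^aw^b\det\bigl(I-tK(f')Z\bigr)
 \]
 converge to the identity uniformly on this ball.
 By Brouwer's theorem, $f$ lies in the image for some $t<1$.
\end{proof}

\begin{remark}
 Suppose that $f(0,0)\neq0$.
 Then the principal minor of $K$ on the coordinates carrying $z^{-1}$ and $w^{-1}$ is nonzero.
 Exchanging input and output in these coordinates turns~\eqref{Eq:det} into
 $f=f(0,0)\det(I-K'\diag(zI_m,wI_n))$, where $K'$ is a strict contraction for a diagonal form with $a+b$ negative
 squares.
 This is the representation conjectured in~\cite{JW}.
 We do not know whether transversality can be dropped.
\end{remark}

\begin{corollary}
 Let $f$ be squarefree with Newton polygon $[0,m]\times[0,n]$.
 Its amoeba has a complement component of order $(a,b)$ if and only if some $f^x$ has the form~\eqref{Eq:det} with
 $\|K\|<1$. The set of these $x$ is dense in that component.
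\end{corollary}

\begin{proof}
 The reflection of $f^x$ is a constant multiple of $(f^*)^{-x}$.
 By Kleiman's theorem~\cite{Kl}, a general torus translate of $f^*=0$ meets $f=0$ transversally in
 $(\C^\times)^2$.
 They do not meet on the boundary, as neither curve contains a torus-fixed point.
 Since $\R_{>0}^2$ is Zariski dense, $f^x$ is transverse for a dense set of $x$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomials with a given complement component}\label{S:three}

Now $\Delta=\sigma-\Delta$ is any centrally symmetric lattice polygon, possibly a segment or a point.
To apply Lemma~\ref{L:descent} we must understand all zero-free polynomials, transverse or not, that are
orthogonal to most monomials.
This is the content of the next lemma, which is proved at the end of the section.

\begin{lemma}\label{L:main}
 Let $\alpha$ and $\alpha'=\sigma-\alpha$ be distinct vertices of $\Delta$, let $f\in V(\Delta)$ be zero-free,
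 and let $\rho$ be a measure.
 Set $\ell(g):=\int g\bar f\,d\rho$.
 Suppose that $\ell(p^\beta)=0$ for all lattice points $\beta\neq\alpha,\alpha'$ of $\Delta$, and that
 $f_{\alpha'}\,\ell(p^{\alpha'})=0$.
 Then $\ord f=\alpha$.
\end{lemma}

Our main theorem follows from it.

\begin{theorem}\label{T:main}
 Let $\calA$ be the set of lattice points of a centrally symmetric lattice polygon, and let $\nu\in\calA$.
 Then the inclusion $\C^\times p^\nu\subset U_\nu(\calA)$ is a homotopy equivalence.
 In particular, $U_\nu(\calA)$ is connected and has the homotopy type of a circle.
\end{theorem}

\begin{remark}
 Some authors require the coefficients at the vertices, or all coefficients, to be nonzero.
 This removes complex hyperplanes from a connected open set, so connectedness holds under those conventions as
 well.
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
 By Lemma~\ref{L:center} we may replace $U_\nu$ by $U^0_\nu$.
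 We use induction on $|\calA|$, the case $\calA=\{\nu\}$ being clear.
 Let $\Delta$ be the convex hull of $\calA$.

 Let $\alpha\neq\nu$ be a vertex.
 By Lemma~\ref{L:main}, a zero-free $f\in V(\calA)$ that is orthogonal to $V(\calA\smallsetminus\{\alpha\})$ for
 some measure has order $\alpha$.
 So Lemma~\ref{L:descent} shows that $U^0_\nu(\calA\smallsetminus\{\alpha\})\subset U^0_\nu(\calA)$ is a homotopy
 equivalence.
 If $\Delta$ is a segment, then $\calA\smallsetminus\{\alpha\}$ is the set of lattice points of a shorter segment
 or a point, and we are done by induction.

 Otherwise $\Delta$ has at least four vertices, and we may choose $\alpha$ so that also $\alpha'\neq\nu$.
 Suppose that a zero-free $f\in V(\calA\smallsetminus\{\alpha\})$ is orthogonal to
 $V(\calA\smallsetminus\{\alpha,\alpha'\})$.
 As $f_\alpha=0$, Lemma~\ref{L:main} applies with $\alpha$ and $\alpha'$ exchanged, and $\ord f=\alpha'$.
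 Thus the inclusion
 $U^0_\nu(\calA\smallsetminus\{\alpha,\alpha'\})\subset U^0_\nu(\calA\smallsetminus\{\alpha\})$ is also a
 homotopy equivalence.
 The set $\calA\smallsetminus\{\alpha,\alpha'\}$ is centrally symmetric, contains $\nu$, and contains every lattice
 point of its convex hull.
 This completes the induction.
\end{proof}

A second consequence is the statement about least squares inverses.

\begin{corollary}
 Let $\rho$ be a measure, and let $f$ minimize $\int|f|^2d\rho$ among the polynomials of bidegree at most $(m,n)$
 with constant term $1$.
 If $f$ has no zero on $\T$, then it has no zero in the closed bidisk.
\end{corollary}

\begin{proof}
 We may assume that $(m,n)\neq(0,0)$.
 A minimizer is orthogonal to each nonconstant monomial of bidegree at most $(m,n)$, so $\ord f=(0,0)$ by
 Lemma~\ref{L:main}.
 Thus $f$ has no zero with $|z|\leq1$ and $|w|=1$.
 The number of zeros of $f(z,\cdot)$ in the unit disk is then constant for $|z|\leq1$, and it is zero when
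 $|z|=1$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:main}$]
 Set $N:=\int|f|^2d\rho>0$.
 The hypotheses give $N=\ell(f)=f_\alpha\,\ell(p^\alpha)$, so $f_\alpha\neq0$.
 We may therefore replace $\Delta$ by the convex hull of the supports of $f$ and $f^*$.

 If $\Delta$ is a segment, choose coordinates with $\Delta=[0,m]\times\{0\}$ and $\alpha=0$.
 If $f(\zeta)=0$ with $|\zeta|<1$, then $g:=f\cdot(z+\zeta)/(z-\zeta)$ has $g_\alpha=-f_\alpha$ and
 $g_{\alpha'}=f_{\alpha'}$, so that $\ell(g)=-N$.
 This is impossible, as $\re(g\bar f)>0$ on $\T$.
 From now on, $|\Delta|>0$.

 \smallskip\noindent{\it Coordinates.}
 After a unimodular change of variables and multiplication by a monomial, $\alpha=0$ is the only point of $\Delta$
 where the first coordinate is minimal.
 Then $\alpha'=\sigma$ is the only point where it takes its maximum $m$.
 Next substitute $w^e$ for $w$, with $e>0$ chosen so that all edges of the stretched polygon have integer slopes.
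 Replace $\rho$ by its lift that is invariant under multiplying $w$ by $e$th roots of unity.
 The hypotheses persist, since $\ell(z^iw^j)=0$ when $e$ does not divide $j$.
 Now
 \[
    \Delta\ =\ \{(i,j)\mid 0\leq i\leq m,\ \lo(i)\leq j\leq\hi(i)\}\,,
 \]
 where $\lo$ is convex, $\hi$ is concave, and both take integer values at integers.
 They agree at $0$ and at $m$, and so
 \begin{equation}\label{Eq:area}
    |\Delta|\ =\ \sum_{i=0}^{m-1}\bigl(\hi(i)-\lo(i)\bigr)\,.
 \end{equation}
 Write $\ord f=(a,b)$.
 As $\ord f\in\Delta$ by Proposition~\ref{P:FPT}, it suffices to show that $a=0$.

 \smallskip\noindent{\it The common zeros of $f$ and $f^*$.}
 Let $u$ be a greatest common divisor of $f$ and $f^*$ in the ring of Laurent polynomials.
 Then $u^*$ is one too, so $\bar u=\lambda p^{-\mu}u$ on $\T$ for some $\lambda$ and $\mu$.
 Since $u$ is zero-free, $\mu=2\ord u$.
 After multiplying by a unit we may thus assume that $u>0$ on $\T$.
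 If $u$ is not constant, then its support contains two points $\pm\delta\neq0$.
 In that case $f/u\in V(\Delta)$ has no term at a vertex of $\Delta$, so $0=\ell(f/u)=\int|f|^2u^{-1}d\rho$, which
 is absurd.

 Hence $f$ and $f^*$ are coprime.
 At each vertex of $\Delta$ one of them has a nonzero coefficient.
 So their common zero scheme $Y\subset X$ is finite and contains no torus-fixed point, and the assumptions of
 Subsection~\ref{SS:SC} hold.

 Let $X^-\subset X$ be the complement of the divisors of the upper edges of $\Delta$, and let $X^+:=\iota X^-$.
 From each $\iota$-orbit in $Y$ choose one point, lying in $X^-$.
 Let $D$ be the union of the corresponding connected components of the scheme $Y$.
 By Lemma~\ref{L:Noether}, $Y=D\sqcup\iota D$ and $D$ has length $|\Delta|$.

 \smallskip\noindent{\it A basis.}
 The function $w$ is regular on $X^-$.
 The free $\C[w]$-module with basis $z^iw^{\lo(i)}$ for $0\leq i<m$ consists of sections of $L$ over $X^-$.
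 Let $M$ be the submodule of those that vanish on $D$.
 Its colength $c$ is at most $|\Delta|$.
 For $0\neq g\in M$, let $d(g)$ be the maximum of $j-\hi(i)$ over the exponents $(i,j)$ of $g$.

 Choose a basis $g_1,\dotsc,g_m$ of $M$ minimizing the sum of the integers $d_k:=d(g_k)$.
 The matrix whose $(i,k)$ entry is the coefficient of $z^iw^{\hi(i)+d_k}$ in $g_k$ is invertible.
 Indeed, a relation among its columns would let us lower the largest $d_k$ involved, by adding to $g_k$ multiples
 of the other basis elements.
 The determinant of our basis has degree $c$ in $w$, so~\eqref{Eq:area} gives $c=|\Delta|+\sum d_k$. Thus
 \begin{equation}\label{Eq:sum}
    d_1+\dotsb+d_m\ \leq\ 0\,.
 \end{equation}

 \smallskip\noindent{\it Comparing $J$ with $\rho$.}
 We claim that for nonzero $g,h\in M$ and every integer $t$ with $d(h)\leq t\leq-d(g)$,
 \begin{equation}\label{Eq:key}
    w^tJ(g,h)\ =\ \frac1N\int w^tg\bar h\,d\rho\,.
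 \end{equation}
 In particular, the left side is constant.

 Set $S:=w^tgh^*$.
 The exponents of $g$ satisfy $\lo(i)\leq j\leq\hi(i)+d(g)$, and those of $h^*$ satisfy
 $\lo(i)-d(h)\leq j\leq\hi(i)$.
 By convexity, $S\in V(2\Delta)$.
 Over $X^-$, both $g$ and $w^th^*$ are sections of $L$, and $g$ vanishes on $D$.
 Over $X^+$, both $w^tg$ and $h^*$ are sections of $L$, and $h^*$ vanishes on $\iota D$.
 So $S$ vanishes on $Y$, and Lemma~\ref{L:Noether} gives $S=Rf^*+R'f$ with $R,R'\in V(\Delta)$.

 The only points of $\Delta$ with first coordinate $0$ or $m$ are $\alpha$ and $\alpha'$.
 Hence $r$ and $r'$ in~\eqref{Eq:r} are constants.
 The coefficients of $R$ at $\alpha$ and $\alpha'$ are $rf_\alpha$ and $r'f_{\alpha'}$.
 Those of $(R')^*$ are $-\ol{r'}f_\alpha$ and $-\bar rf_{\alpha'}$.
 On $\T$ we have $w^tg\bar h=p^{-\sigma}S=R\bar f+f\,\ol{(R')^*}$.
 The hypotheses on $\ell$ now give
 \[
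    \int w^tg\bar h\,d\rho\ =\ \ell(R)+\ol{\ell\bigl((R')^*\bigr)}\ =\ N(r-r')\ =\ N\tau(S)\,,
 \]
 which is~\eqref{Eq:key}.

 \smallskip\noindent{\it Positivity.}
 If $d_k+d_l<0$, then~\eqref{Eq:key} shows that $w^tJ(g_k,g_l)$ is constant for two values of $t$, so
 $J(g_k,g_l)=0$.
 By Lemma~\ref{L:SC}, the matrix $\bigl(J(g_k,g_l)\bigr)$ is invertible over $F$.
 There is thus a permutation $\pi$ with $J(g_k,g_{\pi(k)})\neq0$ for all $k$.
 Then $d_k+d_{\pi(k)}\geq0$, and~\eqref{Eq:sum} forces $d_{\pi(k)}=-d_k$ for all $k$.

 Suppose that some $d_k<0$.
 Then $J(g_k,g_k)=0$, and~\eqref{Eq:key} with $t=0$ gives $\int|g_k|^2d\rho=0$.
 So $g_k$ vanishes on the support of $\rho$.
 But then~\eqref{Eq:key} with $t=-d_k$ gives $J(g_k,g_{\pi(k)})=0$, a contradiction.

 Therefore every $d_k$ is zero, and $J(g_k,g_l)=\frac1N\int g_k\ol{g_l}\,d\rho$ for all $k$ and $l$.
 This constant matrix is positive semidefinite.
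 By Lemma~\ref{L:SC}, $a=0$.
\end{proof}

\begin{remark}
 Central symmetry is what gives~\eqref{Eq:sum}.
 For a polygon that is not centrally symmetric, half the number of common zeros of a general curve and its
 reflection exceeds $|\Delta|$, by Bernstein's theorem and the Brunn--Minkowski inequality.
\end{remark}

\end{document}
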